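# A short proof of Gordienko's theorem on the growth of $H$-codimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordienko proved that the $H$-codimensions of a finite dimensional algebra $A$ grow like $d^n$ up to polynomial factors, for an explicit integer $d$, provided the radical $J$ is $H$-invariant and $A/J$ is a direct sum of $H$-simple algebras. We give a short self-contained proof with explicit constants. It uses no result of PI-theory and no Young diagrams. A supplement, not needed for this proof, shows that the decomposition of $A/J$ is unnecessary, and that for Hopf actions the invariance of $J$ is unnecessary too.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $0$. Let $A$ be a finite dimensional non-nilpotent associative $F$-algebra, not necessarily unital. Write $J$ for its Jacobson radical, fix $p\ge1$ with $J^p=0$, and put $A^+=A+F\cdot1$.

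Let $H$ be a unital associative algebra. A *generalized $H$-action* on $A$ is a left $H$-module structure such that for every $h\in H$ there are finitely many $h_i',h_i'',h_i''',h_i''''\in H$ with
$$
h(ab)=\sum_i\bigl((h_i'a)(h_i''b)+(h_i'''b)(h_i''''a)\bigr)\qquad\text{for all }a,b\in A. \tag{1}
$$
Let $W_n$ be the space of $n$-linear maps $A\times\dots\times A\to A$ spanned by the monomials
$$
(x_1,\dots,x_n)\mapsto (h_1x_{\sigma(1)})\cdots(h_nx_{\sigma(n)}),\qquad h_i\in H,\ \sigma\in\mathfrak S_n .
$$
This is the space of multilinear $H$-polynomials modulo the $H$-identities of $A$, so the *$n$th $H$-codimension* is $c_n^H(A)=\dim W_n$.

**Theorem 1.** *Suppose that $J$ is $H$-invariant and that $A/J=B_1\oplus\dots\oplus B_q$ is a direct sum of $H$-invariant ideals which are $H$-simple algebras. Let $\varkappa\colon A/J\to A$ be any algebra homomorphism splitting the projection, and put $A_i=\varkappa(B_i)$. Call a sequence of distinct indices $i_1,\dots,i_r$, $r\geq 1$, admissible if*
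$$
(HA_{i_1})A^+(HA_{i_2})A^+\cdots A^+(HA_{i_r})\ne0 .
$$
*Let $d$ be the maximum of $\dim(B_{i_1}\oplus\dots\oplus B_{i_r})$ over all admissible sequences. Then for all $n\ge1$,*
$$
d^{-2d-2}\,n^{1-d^2}\,d^n\ \le\ c_n^H(A)\ \le\ 2^q(\dim A)^p\,n^{p-1}\,d^n .
$$

### Previous work

With unspecified constants and powers of $n$, this is Gordienko's theorem [G2, Theorem 1]. It extends the finite dimensional case of the Giambruno–Zaicev theorem on ordinary codimensions [GZ, Chapter 6]. It also extends [G1, Theorem 5], where $\varkappa$ had to be $H$-linear.

The proof in [G2] has four parts:

1. a polynomial bound on cocharacter multiplicities, derived from the Berele–Regev theorem;
2. the construction, for each $B_i$, of polynomials with arbitrarily many alternating sets of variables [G1, Theorem 7];
3. a gluing of these polynomials across the radical;
4. Young symmetrizers and estimates for the degrees of irreducible characters of $\mathfrak S_n$.

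The later, more general treatments [G3, G4] also rest on such multialternating polynomials. I know of no earlier proof that avoids them.

### What is new

Sections 2 and 3 give a complete proof of Theorem 1 without cocharacters or multialternating polynomials. The upper bound is a direct count.

For the lower bound, we find a *single monomial* that computes the product of $d$ coordinate functions, for all the relevant $B_i$ at once. Alternating it *once* gives a determinant. A determinant absorbs traces, and the Cauchy–Schwarz inequality shows that products of traces span a large enough space.

Beyond linear algebra, the proof uses only the theorems of Wedderburn and Maschke and Schur's lemma. The resulting lower bound depends on $d$ alone.

Several ingredients are borrowed:

- The choice of a product with as many radical factors as possible (Step 3) is from [G2].
- Trace absorption (Step 4) is Razmyslov's device [Ra].
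- Comparing codimensions with spaces of trace functions goes back to Regev [Re2].
- The lemma in Step 5 is a weak form of Regev's asymptotics [Re1], proved here directly.

## 2. The upper bound

Take a basis of $A$ that is a union of bases of $A_1,\dots,A_q$ and $J$. Suppose some monomial is nonzero on an $n$-tuple of basis vectors.

Since $HJ\subseteq J$, fewer than $p$ entries of the tuple lie in $J$. Let $I$ be the set of those $i$ for which $A_i$ contains an entry. If $I$ is nonempty, it is admissible in a suitable order: keep one factor of the monomial for each $i\in I$, and absorb the other factors into $A^+$. So the entries outside $J$ come from a set of at most $d$ basis vectors determined by $I$.

The number of such tuples is therefore at most
$$
2^q\sum_{j<p}\binom nj(\dim J)^jd^{\,n-j}\le 2^q(1+n\dim J)^{p-1}d^n\le 2^q(n\dim A)^{p-1}d^n .
$$
An element of $W_n$ is determined by its values on these tuples, and each value lies in $A$. This proves the upper bound.

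## 3. The lower bound

Renumber so that $1,\dots,r$ is admissible and $\dim(B_1\oplus\dots\oplus B_r)=d$. Each $A_i$ is a direct sum of matrix algebras. Fix matrix units in all of them.

### Step 1. Idempotents

Since $A_i$ is unital, $A_i=A_i^p$. By (1) and the invariance of $B_i$,
$$
HA_i\subseteq(HA_i)^p\subseteq(A_i+J)^p\subseteq A^+A_iA^+ .
$$
Hence $A_1A^+A_2\cdots A^+A_r\neq0$. The unit of $A_i$ is the sum of its diagonal matrix units. So there are diagonal matrix units $e_i\in A_i$ with
$$
e_1A^+e_2\cdots A^+e_r\ne0. \tag{2}
$$

### Step 2. Coordinates

For a diagonal matrix unit $e$, define $\phi_e\in A^*$ by $eye\equiv\phi_e(y)e \pmod J$. Let $K$ be the common kernel of the functionals
$$
y\mapsto\phi_{e_i}\bigl(a'(hy)a''\bigr),\qquad 1\le i\le r,\quad a',a''\in A,\quad h\in H. \tag{3}
$$
Clearly $K$ is $H$-invariant and contains none of $e_1,\dots,e_r$. By (1), it is an ideal.

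The $H$-invariant ideal $J+A_{r+1}+\dots+A_q$ is killed by every $\phi_{e_i}$, so it lies in $K$. Every $H$-invariant ideal of $A/J$ is a sum of some of the $B_i$, because these are unital and $H$-simple. Hence $K=J+A_{r+1}+\dots+A_q$.

Thus $B:=A/K$ is a semisimple algebra of dimension $d$, and the functionals (3) span $B^*$. Write $\bar y$ for the image of $y\in A$ in $B$. Choose a basis of $B^*$ from among the functionals (3):
$$
\lambda_j(\bar y)=\phi_{e_{i(j)}}\bigl(a_j'(h_jy)a_j''\bigr),\qquad 1\le j\le d,
$$
numbered so that $i(1)\le\dots\le i(d)$.

### Step 3. One monomial

Put $J^0=A^+$. By (2) and the nilpotency of $J$, we can choose a nonzero product
$$
w=e_1u_1e_2u_2\cdots e_ru_r,\qquad u_i\in J^{m_i},\quad m_i\ge0,
$$
with $m_1+\dots+m_r$ as large as possible. By maximality, the product becomes zero if one or more of the factors $e_i$ is replaced by an element of $e_iJ$.

For $y_1,\dots,y_d\in A$ put
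$$
t_i=e_i\prod_{j:\,i(j)=i}\bigl(a_j'(h_jy_j)a_j''e_i\bigr).
$$
By the definition of the $\lambda_j$, we have $t_i\in\bigl(\prod_{j:\,i(j)=i}\lambda_j(\bar y_j)\bigr)e_i+e_iJ$. Therefore $t_1u_1\cdots t_ru_r=\lambda_1(\bar y_1)\cdots\lambda_d(\bar y_d)\,w$. Multiplying adjacent constants together, we obtain $a_0,\dots,a_d\in A$ such that
$$
a_0(h_1y_1)a_1\cdots(h_dy_d)a_d=\lambda_1(\bar y_1)\cdots\lambda_d(\bar y_d)\,w
\qquad\text{for all }y_1,\dots,y_d\in A. \tag{4}
$$

### Step 4. A determinant absorbs traces

Alternating (4) gives
$$
D(y_1,\dots,y_d):=\sum_{\rho\in\mathfrak S_d}\operatorname{sgn}(\rho)\,a_0(h_1y_{\rho(1)})a_1\cdots(h_dy_{\rho(d)})a_d=\det\bigl(\lambda_i(\bar y_j)\bigr)\,w .
$$
Every linear operator $L$ on a $d$-dimensional space satisfies
$$
\sum_j\det(v_1,\dots,Lv_j,\dots,v_d)=\operatorname{tr}(L)\det(v_1,\dots,v_d).
$$
Indeed, both sides are multilinear and alternating, and they agree on a basis. Let $\tau(b)$ be the trace of left multiplication by $b$ on $B$. Then, for all $a,y_1,\dots,y_d\in A$,
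$$
\tau(\bar a)\,D(y_1,\dots,y_d)=\sum_{j=1}^dD(y_1,\dots,ay_j,\dots,y_d). \tag{5}
$$

For $\sigma\in\mathfrak S_k$, consider the $2k$-linear form on $B$ given by
$$
T_\sigma=\prod_{i=1}^k\tau(\bar x_i\bar z_{\sigma(i)}).
$$
Apply (5) $k$ times, with $a=x_iz_{\sigma(i)}$ for $i=1,\dots,k$, and expand using (1). This writes $T_\sigma\cdot D(y_1,\dots,y_d)$ as a linear combination of monomials in which each of the $x_i$, $z_i$, $y_j$, $a_j$ occurs exactly once. In other words, there is $f_\sigma\in W_{2k+2d+1}$ with
$$
T_\sigma\cdot D(y_1,\dots,y_d)=f_\sigma(x_1,\dots,x_k,z_1,\dots,z_k,\,y_1,\dots,y_d,\,a_0,\dots,a_d).
$$

Now fix $y_1,\dots,y_d$ with $\lambda_i(\bar y_j)=\delta_{ij}$, so that $D(y_1,\dots,y_d)=w$. Substituting these $y_j$ and the $a_j$ for the last $2d+1$ arguments is a linear map on $W_{2k+2d+1}$, and it sends $f_\sigma$ to $T_\sigma w$. The same works in degree $2k+2d+2$: multiply $f_\sigma$ on the left by one more variable and substitute $e_1$ for it, noting that $e_1w=w$. Since $w\neq0$,
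$$
c_n^H(A)\ge\dim\operatorname{span}\{T_\sigma:\sigma\in\mathfrak S_k\}\qquad\text{if }n-2k\in\{2d+1,\,2d+2\}. \tag{6}
$$

### Step 5. Counting

**Lemma 2.** *Let $\beta$ be a nondegenerate bilinear form on a $d$-dimensional space $V$. The forms $\prod_{i=1}^k\beta(x_i,z_{\sigma(i)})$, $\sigma\in\mathfrak S_k$, span a space of dimension at least $d^{2k}/(k+1)^{d^2-1}$.*

*Proof.* The form $\beta^{\otimes k}$ identifies bilinear forms on $V^{\otimes k}$ with operators on $V^{\otimes k}$. Our forms become the permutations of the tensor factors, so their span becomes the image $R$ of $F\mathfrak S_k$. Let $R'$ be the commutant of $R$.

By Maschke's theorem, $V^{\otimes k}$ is a direct sum of irreducible modules. Let the distinct ones have dimensions $\nu_i$ and multiplicities $\mu_i$. Then
$$
d^{2k}=\Bigl(\sum\nu_i\mu_i\Bigr)^2\le\sum\nu_i^2\cdot\sum\mu_i^2=\dim R\cdot\dim R' .
$$

The matrix entries of an operator on $V^{\otimes k}$ are indexed by words of length $k$ in the $d^2$ letters $(s,t)$, $1\le s,t\le d$. The operator lies in $R'$ exactly when each entry depends only on how often each letter occurs. These $d^2$ frequencies sum to $k$, so $\dim R'\le(k+1)^{d^2-1}$. ∎

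On a simple summand $M_m(F)$ of $B$, the function $\tau$ is $m$ times the matrix trace. Hence the form $\tau(xz)$ on $B$ is nondegenerate. For $n\ge2d+3$, take $k=\lfloor(n-2d-1)/2\rfloor$. Then (6) and Lemma 2 give
$$
c_n^H(A)\ge\frac{d^{2k}}{(k+1)^{d^2-1}}\ge\frac{d^{\,n-2d-2}}{n^{d^2-1}} .
$$
For $n\le2d+2$ the right-hand side is at most $1$, while $c_n^H(A)\ge1$ because $A$ is not nilpotent. **This completes the proof of Theorem 1.** ∎

## 4. Supplement: removing hypotheses

The same method proves more.

**Theorem 3.** *Let $A$ be a finite dimensional non-nilpotent associative algebra with a generalized $H$-action, over any field of characteristic $0$. Assume one of the following:*

- **(a)** *$J$ is $H$-invariant;*
- **(b)** *$H$ is a Hopf algebra and $A$ is an $H$-module algebra, that is, $h(ab)=(h_{(1)}a)(h_{(2)}b)$.*

*Then there are an integer $d\ge1$ and constants $C_1,C_2>0$, $r_1,r_2\in\mathbb R$ such that $C_1n^{r_1}d^n\le c_n^H(A)\le C_2n^{r_2}d^n$ for all $n\geq1$.*

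Case (a) is strictly more general than Theorem 1. For example, $F\oplus F$ with the endomorphism $(\alpha,\beta)\mapsto(\beta,0)$ is not a direct sum of $H$-simple ideals.

Case (b) proves Bahturin's conjecture [G3, Conjecture 1.2]. In [G3] it was reduced to a property of $H$-simple algebras, and proved for iterated Ore extensions of finite dimensional semisimple Hopf algebras by skew-primitive elements. As far as I know, the general case was open.

### 4.1. The common part, and case (a)

Extension of scalars preserves $\dim W_n$ and the hypotheses, so we may take $F$ algebraically closed. Fix a Wedderburn–Malcev complement to $J$, and matrix units in it.

Call a nonempty sequence $e_1,\dots,e_r$ of distinct diagonal matrix units a *chain* if it satisfies (2). For each chain, the common kernel $K$ of the functionals (3) is a proper $H$-invariant ideal. Define $d$ to be the maximum of $\dim A/K$ over all chains.

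*Upper bound.* Take a basis $\{v\}$ of $A$ consisting of the matrix units and a basis of $J$, with dual basis $\{v^*\}$. Every monomial is a sum of terms
$$
v_1^*(h_1x_{\sigma(1)})\cdots v_n^*(h_nx_{\sigma(n)})\;v_1\cdots v_n .
$$
In a nonzero term, fewer than $p$ of the $v_i$ lie in $J$. Each of the others is a matrix unit $e_{st}=e_{ss}e_{st}$, with coordinate function $y\mapsto\phi_{e_{ss}}(e_{ss}ye_{ts})$. The units $e_{ss}$ that occur, if any, form a chain in order of first appearance.

So all but at most $p-1$ of the functionals $v_i^*\circ h_i$ lie in $(A/K)^*$ for a single chain. There are $O(n^{p-1})$ choices of the chain and of the exceptional variables. For each choice, the terms span a space of dimension at most $(\dim A)^pd^n$. Hence $c_n^H(A)=O(n^{p-1}d^n)$.

*Lower bound.* Choose a chain for which $B=A/K$ has dimension $d$. The functionals (3) span $B^*$ by definition. Steps 3 and 4 used neither the invariance of $J$ nor the semisimplicity of $B$, so they apply unchanged.

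In case (a) we have $J\subseteq K$. So $B$ is semisimple, and Step 5 finishes the proof.

### 4.2. Case (b)

Now $\tau(xz)$ may be degenerate, and we use all the forms $\tau(h(xz))$ instead. We need two published results.

**(SV)** A finite dimensional $H$-module algebra without nonzero nilpotent $H$-invariant ideals is a direct sum of $H$-invariant ideals that are unital $H$-simple algebras. This is [Sk, Theorem 1.1] together with [SV, Lemma 4.2]. See [G3, Theorem 2.4 and Lemma 2.5] for the version without a unit.

**(NC)** Let $\mathcal F$ be a space of bilinear forms on a $d$-dimensional space $V$. Suppose that $\dim X+\dim Y\le d$ for all subspaces $X,Y$ such that every form in $\mathcal F$ vanishes on $X\times Y$. Then for some $m$ there are $\beta_{ij}\in\mathcal F$ such that $\sum_{i,j=1}^m\beta_{ij}(x_i,z_j)$ is nondegenerate on $V^{\oplus m}$. This is the standard criterion for full noncommutative rank [GGOW, Theorem 1.4, (3)⇔(6)]. It is stated there over $\mathbb C$, and transfers to $F$ by the Lefschetz principle.

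Let $S$ be the antipode, which need not be bijective. Since $S(H)$ is a subcoalgebra, products of $S(H)$-invariant subspaces of $B$ are $S(H)$-invariant.

**Lemma 4.** *$B$ has no nonzero nilpotent $S(H)$-invariant ideal.*

*Proof.* An $H$-invariant ideal of $A$ strictly containing $K$ has an element $y$ with $\phi_{e_i}(y)=1$ for some $i$. Then $\phi_{e_i}$ equals $1$ on every power of $e_iye_i$, so no such power lies in $K$. Thus $B$ has no nonzero nilpotent $H$-invariant ideal, and (SV) shows that every nonzero $H$-invariant ideal of $B$ is unital.

It suffices to show that an $S(H)$-invariant ideal $I$ with $I^2=0$ is zero. Its left annihilator $L$ is an ideal containing $I$. It is $H$-invariant, because $(hx)y=h_{(1)}\bigl(x\,(S(h_{(2)})y)\bigr)$. Hence $I=LI=0$. ∎

**Lemma 5.** *Let $N\subseteq B$ be an $H$-submodule. Among pairs of subspaces with $XY\subseteq N$, the maximum of $\dim X+\dim Y$ is attained at a pair in which $X$ is a right ideal, $Y$ is a left ideal, and both are $S(H)$-invariant.*

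*Proof.* Call a pair *optimal* if it attains the maximum. Each member of an optimal pair determines the other. We begin with the usual Harder–Narasimhan argument. If $(X,Y)$ and $(\tilde X,\tilde Y)$ are optimal, adding dimensions shows that $(X+\tilde X,\,Y\cap\tilde Y)$ and $(X\cap\tilde X,\,Y+\tilde Y)$ are optimal too. So there is an optimal pair $(X,Y)$ whose first member contains the first member of every optimal pair.

For a unit $u$ of $B^+$, the pair $(Xu,u^{-1}Y)$ is optimal, and hence equals $(X,Y)$. Units span $B^+$, so $X$ is a right ideal and $Y$ is a left ideal.

Since $H$ is a union of finite dimensional subcoalgebras, it is spanned by the entries of square matrices $c$ over $H$ with $\Delta c_{ij}=\sum_lc_{il}\otimes c_{lj}$ and $\varepsilon(c_{ij})=\delta_{ij}$. Such a matrix has inverse $S(c)$, and $g=S(c)^{\mathsf T}$ is again such a matrix. So both $g$ and $g^{\mathsf T}$ are invertible. It suffices to show that the entries of $g$ preserve $X$ and $Y$.

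Let $g$ have size $m$, and put $X'=g^{\mathsf T}X^{\oplus m}$ and $Y'=gY^{\oplus m}$ inside $B^{\oplus m}$. For $x=g^{\mathsf T}\xi\in X'$ and $y=g\eta\in Y'$,
$$
\sum_lx_ly_l=\sum_{i,j,l}(g_{il}\xi_i)(g_{lj}\eta_j)=\sum_{i,j}g_{ij}(\xi_i\eta_j)\in N .
$$
Therefore the spaces
$$
X_l=\{x_l: x\in X',\ x_i=0\text{ for }i<l\},\qquad Y_l=\{y_l: y\in Y',\ y_i=0\text{ for }i>l\}
$$
satisfy $X_lY_l\subseteq N$. Moreover $\sum_l\dim X_l=\dim X'=m\dim X$, and likewise $\sum_l\dim Y_l=m\dim Y$. So every pair $(X_l,Y_l)$ is optimal, and $X_l\subseteq X$. The dimension count now forces $X_l=X$, and hence $Y_l=Y$.

In particular $\sum_ig_{i1}X=X_1=X$ and $\sum_jg_{mj}Y=Y_m=Y$. The numbering of the coordinates was arbitrary, so every $g_{ij}$ preserves $X$ and $Y$. ∎

Apply Lemma 5 with $N=0$. By optimality, $X$ is the left annihilator of $Y$ and $Y$ is the right annihilator of $X$, so both are two-sided ideals. Their intersection has square zero, so it vanishes by Lemma 4. The maximum is therefore at most $d$:
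$$
\text{any two subspaces of }B\text{ with zero product have total dimension at most }d. \tag{7}
$$

Next apply Lemma 5 with $N=\{b\in B:\tau(Hb)=0\}$. For the resulting pair, $YX$ is an $S(H)$-invariant two-sided ideal, and $\tau(YX)=\tau(XY)=0$. In characteristic $0$, an ideal killed by $\tau$ is nil, hence nilpotent. So $YX=0$ by Lemma 4, and $\dim X+\dim Y\le d$ by (7).

This is the hypothesis of (NC) for the space $\mathcal F$ of forms $\tau(h(xz))$, $h\in H$. We obtain a nondegenerate form $\beta$ on some $B^{\oplus m}$ whose components all lie in $\mathcal F$.

Let $\mathcal T_k$ be the span of the $2k$-linear forms $\prod_i\tau\bigl(h^{(i)}(x_iz_{\sigma(i)})\bigr)$ on $B$, where $h^{(i)}\in H$ and $\sigma\in\mathfrak S_k$. Step 4, with $a=h^{(i)}(x_iz_{\sigma(i)})$ in (5), gives $c_n^H(A)\ge\dim\mathcal T_k$ whenever $n-2k\in\{2d+1,2d+2\}$.

Each form $\prod_i\beta(x_i,z_{\sigma(i)})$ on $B^{\oplus m}$ has $m^{2k}$ components, all in $\mathcal T_k$. By Lemma 2,
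$$
m^{2k}\dim\mathcal T_k\ge\frac{(md)^{2k}}{(k+1)^{m^2d^2-1}} .
$$
As in Step 5, it follows that $c_n^H(A)\ge d^{\,n-2d-2}\,n^{1-m^2d^2}$ for all $n\geq1$. This proves Theorem 3. ∎

## References

[G1] A. S. Gordienko, *Amitsur's conjecture for associative algebras with a generalized Hopf action*, J. Pure Appl. Algebra 217 (2013), 1395–1411; arXiv:1203.5384.

[G2] A. S. Gordienko, *Asymptotics of $H$-identities for associative algebras with an $H$-invariant radical*, J. Algebra 393 (2013), 92–101; arXiv:1212.1321.

[G3] A. S. Gordienko, *Actions of Ore extensions and growth of polynomial $H$-identities*, arXiv:1505.02893.

[G4] A. S. Gordienko, *(Co)module algebras and their generalizations* (in Russian), arXiv:2111.09810.

[GGOW] A. Garg, L. Gurvits, R. Oliveira, A. Wigderson, *Operator scaling: theory and applications*, Found. Comput. Math. 20 (2020), 223–290; arXiv:1511.03730.

[GZ] A. Giambruno, M. Zaicev, *Polynomial Identities and Asymptotic Methods*, Math. Surveys Monogr. 122, AMS, 2005.

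[Ra] Yu. P. Razmyslov, *Identities of Algebras and Their Representations*, Transl. Math. Monogr. 138, AMS, 1994.

[Re1] A. Regev, *Asymptotic values for degrees associated with strips of Young diagrams*, Adv. Math. 41 (1981), 115–136.

[Re2] A. Regev, *Codimensions and trace codimensions of matrices are asymptotically equal*, Israel J. Math. 47 (1984), 246–250.

[Sk] S. Skryabin, *Structure of $H$-semiprime Artinian algebras*, Algebr. Represent. Theory 14 (2011), 803–822.

[SV] S. Skryabin, F. Van Oystaeyen, *The Goldie theorem for $H$-module algebras*, J. Algebra 305 (2006), 292–320.
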